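\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Win}{Win}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\pdiv}{pdiv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\DD}{\mathbf{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
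\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wach modules via Dieudonn\'e displays]
{Wach modules for $p$-divisible groups via Dieudonn\'e displays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field between $F=W(k)[1/p]$ and $F(\mu_{p^r})$, where $k$ is perfect of
characteristic $p$. For odd $p$, Cais and Lau classified the $p$-divisible groups over
$\OO_K[[t_1,\ldots,t_d]]$ by certain $(\varphi,\Gamma)$-modules over $W(k)[[u,t_1,\ldots,t_d]]$.
We give a short proof that starts from the classification by Dieudonn\'e displays.
The two kinds of modules are compared over a ring obtained by adding one element to the Zink
ring, and the display is found by taking $\Gamma$-invariants. The argument needs neither divided
power envelopes nor connections, and it includes the case $p=2$.
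\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, a perfect field $k$ of characteristic $p$, and integers $r\ge1$ and $d\ge0$.
Write $\OO=W(k)$, $F=\OO[1/p]$, $F_r=F(\mu_{p^r})$ and $F_\infty=F(\mu_{p^\infty})$.
Given a field $K$ with $F\subseteq K\subseteq F_r$, we study the category $\pdiv(R)$ of
$p$-divisible groups over $R=\OO_K[[t_1,\ldots,t_d]]$.

Set $\Gamma_K=\Gal(F_\infty/K)$, and let $\chi:\Gamma_F\cong\ZZ_p^\times$ be the cyclotomic
character. On $\FS=\OO[[u,t_1,\ldots,t_d]]$ the formulas
\[
\varphi(1+u)=(1+u)^p,\quad \varphi(t_i)=t_i^p,\quad
\gamma(1+u)=(1+u)^{\chi(\gamma)},\quad \gamma(t_i)=t_i
\]
define a lift of Frobenius and an $\OO$-linear action of $\Gamma_F$.
Put $E=\varphi^r(u)/\varphi^{r-1}(u)$. A \emph{BT module} is a finite free $\FS$-module $\FM$
with a semilinear map $\varphi:\FM\to\FM$ such that $E\FM\subseteq\FS\varphi(\FM)$.
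Let $\BT(\FS)_{\Gamma_K}$ be the category of BT modules with a semilinear action of $\Gamma_K$
that commutes with $\varphi$ and is trivial on $\FM/u\FM$.

\begin{thm}\label{Th:Main}
The categories $\pdiv(R)$ and $\BT(\FS)_{\Gamma_K}$ are anti-equivalent, by a functor
$G\mapsto\FM(G)$.
\end{thm}

For $p>2$ this is the main theorem of Cais and Lau \cite{CL}, and our purpose is to give a simpler
proof. It is completed in Corollary \ref{Co:Main}. In \S\ref{Se:Compl} we check that $\FM(G)$
determines the Dieudonn\'e crystal of $G$, that descent data can be included, and that for odd
$p$ the functor is the one of \cite{CL}.

For $d=0$ the theorem also follows from the classification of crystalline lattices by
Kisin--Ren \cite{KR}, since by Kisin \cite{Kisin} the lattices with Hodge--Tate weights $0$ and
$1$ are the Tate modules of $p$-divisible groups. A more recent route to statements of this kind
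combines the prismatic Dieudonn\'e theory of Ansch\"utz--Le Bras \cite{ALB} with a comparison
between prismatic $F$-crystals and Wach modules. Such comparisons are due to
Gros--Le Stum--Quir\'os \cite{GLQ} over $\OO[\mu_p]$, through a twisted differential calculus,
and to Abhinandan \cite{Abh} over small unramified rings, through prismatic stratifications.

The proof in \cite{CL} goes as follows. Modules over $\FS$ are shown to be equivalent to windows
over the divided power envelope of $E\FS$. The classification of $p$-divisible groups for a second
lift of Frobenius, $u\mapsto u^p$, is transported to the cyclotomic lift by way of filtered
Dieudonn\'e crystals and windows with a connection. Finally, the connection is recovered from the
logarithm of the group action. Our proof omits all three steps. It uses two facts about
$p$-divisible groups: their classification by Dieudonn\'e displays, due to Zink \cite{Zink} and for
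$p=2$ to Lau \cite{LauRel}, and the existence and rigidity of universal deformations.
Both are also inputs of \cite{CL}, and neither involves $\FS$ or $\Gamma_K$.

\medskip

Here is the plan. Let $R_r=\FS/E\FS=\OO_{F_r}[[t_1,\ldots,t_d]]$, with maximal ideal $\Fm$, and let
$\zeta\in R_r$ be the image of $1+u$. Dieudonn\'e displays over $R_r$ are windows over the Zink
ring $\WW(R_r)=\OO\oplus\hW(\Fm)\subset W(R_r)$. There is a natural map
$\varkappa:\FS\to W(R_r)$, but it does not land in the Zink ring \cite[Prop.~6.2]{LauRel}, on
account of the element $\varkappa(u)=[\zeta]-1$. However, $\varkappa(u^2)$ does lie in $\hW(\Fm)$.
One can therefore form a ring
\[
B=\WW(R_r)\oplus\OO u
\]
that receives maps from both $\FS$ and $\WW(R_r)$. It satisfies $B^{\Gamma_K}=\WW(R)$, and we get
functors
\begin{equation}\label{Eq:Intro}
\pdiv(R)\longrightarrow\Win(\WW(R))\longrightarrow\Win(B)_{\Gamma_K}
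\longleftarrow\BT(\FS)_{\Gamma_K}.
\end{equation}
The first is the anti-equivalence of Zink and Lau. The third is an equivalence even without the
group action, because the divided Frobenius is topologically nilpotent on the graded kernel and
cokernel of $\FS\to B$. For the second, take $\gamma$ with $\chi(\gamma)=1+p^r$. Its action on a
basis has the form $\gamma(e_i)=e_i+\varphi^r(u)x_i$, and then $(e_i-ux_i)$ is an invariant basis
over $B$. This formula takes the place of the connection.

\medskip

Several ingredients are borrowed. The comparison of windows over power series rings with
Dieudonn\'e displays, by means of $\varkappa$ and successive approximation, is the method of
Vasiu--Zink \cite{VZ} and Lau \cite{LauFr}, who treat lifts of Frobenius for which $\varkappa$
lands in the Zink ring. The square-zero property in Lemma \ref{Le:Witt}(a) is familiar from the
theory of sheared Witt vectors \cite{BMV,Dr}; see \cite[\S2.2]{HL}. The short arguments for
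Lemma \ref{Le:strict} and for Step 2 of Proposition \ref{Pr:descent} are adapted from
\cite[3.1.7, 3.3.1, 3.4.4]{CL}. All of these are proved in full below. What seems to be new is the
ring $B$ and its use in \eqref{Eq:Intro}.

\section{Frames, windows, and Dieudonn\'e displays}

This section fixes the language, proves a lemma on Witt vectors, and states the two results on
$p$-divisible groups that we take from the literature.

\subsection{Frames and windows}\label{Se:frames}

We need the formalism of \cite{LauFr} only in a torsion-free situation, where the divided
Frobenius maps are determined by the other data.

\begin{definition}
A \emph{frame} is a local ring $S$ with a proper ideal $\Fil S$ and a ring endomorphism $\varphi$
such that $S\varphi(\Fil S)=\varpi S$ for some non-zero divisor $\varpi$. Having chosen $\varpi$,
we put $\varphi_1=\varpi^{-1}\varphi:\Fil S\to S$. A \emph{homomorphism} of frames $S\to S'$ is a
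local ring homomorphism that respects $\Fil$ and $\varphi$ and maps $\varpi$ to a generator of
$\varpi'S'$.
\end{definition}

\begin{definition}
A \emph{window} over $S$ is a finite free $S$-module $M$ with a submodule
$\Fil M\supseteq(\Fil S)M$ and a $\varphi$-linear map $\Phi:M\to M$ such that $M/\Fil M$ is free
over $S/\Fil S$ and $S\Phi(\Fil M)=\varpi M$. Windows form a category $\Win(S)$, whose morphisms
are the linear maps that respect $\Fil$ and $\Phi$.
\end{definition}

A frame homomorphism $S\to S'$ gives a base change functor $M\mapsto M'=S'\otimes_SM$. Here
$\Phi'=\varphi\otimes\Phi$, and $\Fil M'$ is generated by $(\Fil S')M'$ and the image of $\Fil M$.

Since $S$ is local, a window has a basis $e_1,\ldots,e_h$ with
$\Fil M=Se_1+\cdots+Se_a+(\Fil S)M$ for some $a$. We call such a basis \emph{normal}. The condition
$S\Phi(\Fil M)=\varpi M$ says that the matrix of $\Phi$ in this basis is
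\[
A\cdot\diag(\varpi1_a,1_{h-a})\qquad\text{with }A\in\GL_h(S).
\]
We call $A$ the \emph{structure matrix}; every invertible matrix occurs.
Let $M$ and $M'$ be windows over $S$ with structure matrices $A$ and $A'$. A linear map $M\to M'$
respects $\Fil$ if and only if its block matrix $Y$ is \emph{admissible}, meaning that the block
$Y_{21}$ has entries in $\Fil S$. For admissible $Y$ put
\[
\sigma(Y)=\begin{pmatrix}\varphi(Y_{11})&\varpi\varphi(Y_{12})\\
\varphi_1(Y_{21})&\varphi(Y_{22})\end{pmatrix}.
\]
Then $Y$ commutes with $\Phi$ if and only if $YA=A'\sigma(Y)$. Thus $\Hom(M,M')$ is $H^0$ of the
complex in degrees $0$ and $1$
\begin{equation}\label{Eq:L}
L(S)=\bigl[\{\text{admissible matrices}\}\xrightarrow{\ \partial\ }\{\text{all matrices}\}\bigr],
\quad \partial Y=Y-A'\sigma(Y)A^{-1}.
\end{equation}
The map $\sigma$ is additive and multiplicative. A change of normal basis replaces $A$ by
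$gA\sigma(g)^{-1}$, where $g$ can be any admissible element of $\GL_h(S)$.

Each frame in this paper comes with a homomorphism $S\to\OO$, and we write
$\bar M=\OO\otimes_SM$.

\begin{definition}
Let a group $\Gamma$ act on $S$ by frame automorphisms that leave $S\to\OO$ invariant. An
\emph{action} of $\Gamma$ on a window $M$ is a semilinear action that respects $\Fil$ and $\Phi$.
It is \emph{strict} if it is trivial on $\bar M$. The category of windows with a strict action is
denoted by $\Win(S)_\Gamma$.
\end{definition}

\subsection{The Zink ring}

Let $\Lambda$ be a complete noetherian local $\OO$-algebra with maximal ideal $\Fm$ and residue
field $k$. We write $\varphi$ and $V$ for the Frobenius and Verschiebung of $W(\Lambda)$, so that
$\varphi V=p$ and $xV(y)=V(\varphi(x)y)$. For $n\ge1$ let $W(\Fm^n)$ be the set of Witt vectors
with components in $\Fm^n$, and let $\hW(\Fm^n)$ be the subset of those whose components tend to
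zero $\Fm$-adically. Both are ideals of $W(\Lambda)$, stable under $\varphi$ and $V$. The
projection $W(\Lambda)\to W(k)=\OO$ has a unique section, and the \emph{Zink ring} is the subring
\[
\WW(\Lambda)=\OO\oplus\hW(\Fm)\subseteq W(\Lambda);
\]
see \cite{Zink} or \cite[\S1]{LauRel}.

\begin{lemma}\label{Le:Witt}
Let $m,n\ge1$.
\begin{enumerate}
\item[(a)] We have $W(\Fm^m)\,W(\Fm^n)\subseteq\hW(\Fm^{m+n})$.
\item[(b)] If $x=(x_0,x_1,\ldots)\in W(\Fm^n)$, then $x^p-[x_0]^p\in p\hW(\Fm^{n+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x\in W(\Fm^m)$ and $y\in W(\Fm^n)$. Each monomial in the universal formulas for $xy$
involves a component of $x$ and a component of $y$, so $xy\in W(\Fm^{m+n})$. The $i$-th component
of $\varphi(x)$ is $x_i^p+pf_i(x)$, where $f_i$ is an integral polynomial without constant term.
Since $p\in\Fm$, induction gives $\varphi^j(x)\in W(\Fm^{m+j})$. Write $y=y'+V^j(y'')$ with
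$y'=(y_0,\ldots,y_{j-1},0,\ldots)\in\hW(\Fm)$. Then
\[
xy=xy'+V^j(\varphi^j(x)y'')\in\hW(\Fm)+W(\Fm^{m+j}).
\]
As $j$ is arbitrary, the components of $xy$ tend to zero.

(b) Write $x=[x_0]+V(y)$ with $y\in W(\Fm^n)$. Then
\[
x^p-[x_0]^p=\sum_{0<i<p}\binom pi[x_0]^iV(y)^{p-i}+p^{p-1}V(y^p),
\]
and each term lies in $p\hW(\Fm^{n+1})$ by (a).
\end{proof}

\subsection{Dieudonn\'e displays and deformations}

Assume that $\Lambda$ is $p$-torsion free or equal to $k$. With
$\Fil\WW(\Lambda)=\ker(\WW(\Lambda)\to\Lambda)$, the Zink ring is a frame, and one can take
$\varpi=\varphi(p-[p])$; this element is $p$ times a unit of $W(\ZZ_p)$. The windows over
$\WW(\Lambda)$ are the \emph{Dieudonn\'e displays} over $\Lambda$; see \cite[\S2]{LauRel}.

\begin{theorem}[Zink, Lau]\label{Th:Zink}
For these rings $\Lambda$ there are anti-equivalences
$P:\pdiv(\Lambda)\to\Win(\WW(\Lambda))$, compatible with base change along local homomorphisms of
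$\OO$-algebras.
\end{theorem}

This is the main result of \cite{Zink} for odd $p$, and \cite[Thm.~A, Cor.~5.4]{LauRel} in general.
We take $P(G)$ to be the value of Lau's covariant functor on the dual group $G^\vee$.

\begin{theorem}[Grothendieck, Illusie]\label{Th:Def}
Let $G_0\in\pdiv(k)$. The deformations of $G_0$ to complete noetherian local $\OO$-algebras with
residue field $k$ have no non-trivial automorphisms, and the functor of their isomorphism classes
is represented by a power series ring $R^{\mathrm{univ}}$ over $\OO$.
\end{theorem}

See \cite[Lemma 1.1.3]{Katz} for the first assertion and \cite[Cor.~4.8]{Illusie} for the second.

\section{Windows over cyclotomic rings}

We now prove Theorem \ref{Th:Main}. From here on $\Fm$ is the maximal ideal of $R_r=\FS/E\FS$, and
\[
J=(u,t_1,\ldots,t_d)\subset\FS,\qquad u_0=\varphi^r(u),\qquad \varpi=\varphi(E).
\]
The image $\zeta$ of $1+u$ in $R_r$ is a primitive $p^r$-th root of unity, and the image of $J$ is
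$\Fm$. We have $E\in p+u\FS$ and $\varpi\in p+u_0\FS$. With $\Fil\FS=E\FS$, the ring $\FS$ is a
frame on which $\Gamma_F$ acts, and $\FS/J=\OO$.

\subsection{BT modules and strict actions}

We begin with the standard translation from BT modules to windows.

\begin{lemma}\label{Le:BT}
The category of BT modules is equivalent to $\Win(\FS)$ via
\[
\FM\longmapsto(M,\Fil M,\Phi)=(\FS\varphi(\FM),\,E\FM,\,\varphi).
\]
We have $M\cong\FS\otimes_{\varphi,\FS}\FM$, and actions of $\Gamma_K$ on $\FM$ correspond to
actions on $M$.
\end{lemma}

\begin{proof}
The map $\FS\otimes_{\varphi,\FS}\FM\to\FM$ between free modules of equal rank has torsion
cokernel. It is therefore injective, so its image $M$ is free. The quotient $M/E\FM$ is a module
over the regular local ring $R_r$ and has projective dimension at most $1$ over $\FS$. By the
Auslander--Buchsbaum formula it is free over $R_r$. Since $\varphi(E\FM)$ generates $\varpi M$, we
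get a window.

Conversely, for a window $M$ let $\FM=E^{-1}\Fil M\subset M\otimes_\FS\Frac\FS$. A normal basis
shows that $\FM$ is free. Extending $\Phi$ semilinearly, we have
$E\FM\subseteq M=\FS\Phi(\FM)\subseteq\FM$, so $\FM$ is a BT module. The two constructions are
mutually inverse. They respect group actions because $\Gamma_K$ preserves $E\FS$.
\end{proof}

\begin{lemma}\label{Le:strict}
Let $\Gamma_K$ act on a BT module $\FM$ with window $M$, and let $\gamma\in\Gamma_K$.
\begin{enumerate}
\item[(a)] The element $\gamma$ is trivial on $\FM/u\FM$ if and only if it is trivial on $\bar M$.
\item[(b)] If this holds and $\chi(\gamma)\equiv1\bmod p^r$, then $\gamma$ is trivial on $M/u_0M$.
\end{enumerate}
In particular, $\BT(\FS)_{\Gamma_K}$ is equivalent to $\Win(\FS)_{\Gamma_K}$.
\end{lemma}

\begin{proof}
Let $X$ and $1+Z$ be the matrices of $\varphi$ and $\gamma$ in a basis $(e_i)$ of $\FM$. Then
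$\gamma$ has matrix $1+\varphi(Z)$ in the basis $(\varphi(e_i))$ of $M$. We have
$(1+Z)\gamma(X)=X(1+\varphi(Z))$, and $XX'=E$ for some matrix $X'$ over $\FS$. Hence
\begin{equation}\label{Eq:Z}
EZ\equiv X\varphi(Z)X'
\end{equation}
modulo any ideal that contains $(\gamma-1)\FS$.

(a) If $Z\equiv0\bmod u$, then $\varphi(Z)\equiv0\bmod J$. Conversely, the latter congruence gives
$Z\equiv0\bmod J$. Read \eqref{Eq:Z} in $\FS/u\FS=\OO[[t_1,\ldots,t_d]]$, where $E=p$. It shows that
if $Z$ vanishes to order $n\ge1$ in the $t_i$, then it vanishes to order $pn$. So
$Z\equiv0\bmod u$.

(b) Now $(\gamma-1)\FS\subseteq u_0\FS$, so \eqref{Eq:Z} holds modulo $\varphi^s(u)$ for $s\le r$.
Suppose that $1\le s<r$ and $Z\equiv0\bmod\varphi^{s-1}(u)$. Then $EZ\equiv0\bmod\varphi^s(u)$.
The prime element $E$ does not divide $\varphi^s(u)$ since $\zeta^{p^s}\ne1$, so
$Z\equiv0\bmod\varphi^s(u)$. By induction $Z\equiv0\bmod\varphi^{r-1}(u)$, and thus
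$\varphi(Z)\equiv0\bmod u_0$.
\end{proof}

\begin{remark}
The action on an object $\FM$ of $\BT(\FS)_{\Gamma_K}$ is automatically continuous. Indeed, for
$\gamma\in\Gamma_{F_r}$ both $p$ and $\gamma-1$ raise the $(p,u)$-adic filtration of $\FM$ by one,
so $\gamma^{p^n}$ is trivial on $\FM/(p,u)^{n+1}\FM$.
\end{remark}

\subsection{\texorpdfstring{Construction of the frame $B$}{Construction of the frame B}}

By Dwork's lemma there is a unique ring homomorphism $\FS\to W(\FS)$ with ghost components
$s\mapsto(s,\varphi(s),\varphi^2(s),\ldots)$. Let $\varkappa:\FS\to W(R_r)$ be its composition with
$W(\FS)\to W(R_r)$. This map lifts $\FS\to R_r$ and commutes with $\varphi$ and $\Gamma_F$.
It satisfies $\varkappa(u)=[\zeta]-1$ and $\varkappa(t_i)=[t_i]$, so
$\varkappa(J)\subseteq W(\Fm)$.

The ideal $I=(u^2,t_1,\ldots,t_d)$ of $\FS$ is stable under $\varphi$ and $\Gamma_F$, and
$\FS/I=\OO[u]/(u^2)$. Consider the map
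\[
\iota:\FS\longrightarrow W(R_r)\times\FS/I,\qquad\iota(s)=(\varkappa(s),\,s\bmod I).
\]
We identify $\hW(\Fm)$ with the ideal $\hW(\Fm)\times0$ of the product ring.

\begin{definition}
Let $B=\hW(\Fm)+\iota(\FS)$. This is a subring of $W(R_r)\times\FS/I$ that is stable under
$\varphi$ and $\Gamma_F$. Let $\Fil B$ be the kernel of $B\to W(R_r)\to R_r$. We also define
$\varphi$-stable ideals $B_0=B$ and $B_n=\hW(\Fm^n)+\iota(J^n)$ for $n\ge1$.
\end{definition}

The images of $u$, $u_0$, $E$ and $\varpi$ in $B$ are denoted by the same letters.
Lemma \ref{Le:Witt}(a) gives $\iota(I)\subseteq\hW(\Fm)$, and hence
\begin{equation}\label{Eq:B}
B=\OO\oplus\hW(\Fm)\oplus\OO u=\WW(R_r)\oplus\OO u,\qquad B_1=\hW(\Fm)\oplus\OO u.
\end{equation}
The sums are direct, as one sees by projecting to $\FS/I$. The same lemma gives
$B_mB_n\subseteq B_{m+n}$, and $B_n=\hW(\Fm^n)$ for $n\ge2$. Therefore $B=\varprojlim B/B_n$. Since
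$B/B_1=\OO$, the ring $B$ is local. It has no $p$-torsion because $W(R_r)$ and $\FS/I$ have none.

As $[\zeta]^{p^r}=1$, we have $u_0=(0,p^ru)$ in $B$. Using $\varpi\in p+u_0\FS$ we get
\begin{equation}\label{Eq:u0}
u_0B_1=0\qquad\text{and}\qquad\varpi x=px\quad\text{for }x\in B_1.
\end{equation}
Since $\varpi$ also acts as $p$ on $B/B_1$, it is a non-zero divisor in $B$.

\begin{lemma}\label{Le:key}
Let $n\ge1$ and $x\in B_n\cap\Fil B$. Write $x=w-\iota(s)$ with
$w=(w_0,w_1,\ldots)\in\hW(\Fm^n)$ and $s\in J^n$, and put $w'=(w_1,w_2,\ldots)$. Then
\[
\varphi(x)\in\varpi\bigl(w'+\iota(J^n)+B_{n+1}\bigr)\subseteq\varpi B_n.
\]
\end{lemma}

\begin{proof}
We have $\varphi(s)=s^p+ps'$, and $s'\in J^n$ because $\FS/J^n$ has no $p$-torsion. Also
$w=[w_0]+V(w')$, and $\iota(s^p)=(\varkappa(s)^p,0)$ because $s^p\in I$. Hence
\[
\varphi(x)=pw'-p\iota(s')-\bigl(\varkappa(s)^p-[w_0]^p\bigr).
\]
The assumption $x\in\Fil B$ means that $\varkappa(s)\in W(\Fm^n)$ has zeroth component $w_0$.
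By Lemma \ref{Le:Witt}(b) the last bracket lies in $pB_{n+1}$. Now use \eqref{Eq:u0}.
\end{proof}

\begin{corollary}
The ring $B$ is a frame, and $\iota:\FS\to B$ and $\WW(R_r)\subset B$ are $\Gamma_F$-equivariant
homomorphisms of frames.
\end{corollary}

\begin{proof}
The map $B\to B/B_1=\OO$ sends $\Fil B$ into $p\OO$ and $E$ to $p$. So
$\Fil B=\OO E+(B_1\cap\Fil B)$, and Lemma \ref{Le:key} gives $B\varphi(\Fil B)=\varpi B$.
Moreover $p-[p]-E\in B_1\cap\Fil B$, so $\varphi(p-[p])\in\varpi(1+B_1)$ generates $\varpi B$.
The other conditions hold by construction.
\end{proof}

\subsection{\texorpdfstring{Descent from $B$ to $\FS$}{Descent from B to S}}

In this subsection $S$ stands for either $\FS$ or $B$, and $\varphi_1$ is formed with
$\varpi=\varphi(E)$ in both cases. Let $S_n$ be $J^n$ or $B_n$, respectively. Then $S$ and $\Fil S$
are complete and separated for the filtrations $S_n$ and $S_n\cap\Fil S$. We have
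$\varphi(S_n)\subseteq S_n$ and $\varphi_1(S_n\cap\Fil S)\subseteq S_n$. For $B$ the second
inclusion is Lemma \ref{Le:key}. For $\FS$ it holds because $E$ is a non-zero divisor on $\FS/J^n$,
so that $J^n\cap E\FS=EJ^n$.

The image of $S_n$ in $R_r$ is $\Fm^n$, so there are exact sequences of $\OO$-modules
\[
0\longrightarrow\gr^n\Fil S\longrightarrow\gr^nS\longrightarrow\Fm^n/\Fm^{n+1}\longrightarrow0.
\]
Fix $n\ge0$. By the snake lemma, the two maps
\[
\gr^n\Fil\FS\to\gr^n\Fil B\qquad\text{and}\qquad\gr^n\FS\to\gr^nB
\]
have the same kernel $N$ and the same cokernel $C$. Hence $\varphi_1:\gr^n\Fil S\to\gr^nS$ induces
semilinear endomorphisms of $N$ and of $C$, and $\varphi=p\varphi_1$ on both.

\begin{lemma}\label{Le:nil}
We have $\varphi_1^i(N)\subseteq p^i\gr^n\FS$ for all $i$, and every element of $C$ is killed by a
power of $\varphi_1$.
\end{lemma}

\begin{proof}
For $n=0$ we have $N=C=0$, so let $n\ge1$. The $\OO$-module $\gr^n\FS$ is free on the monomials of
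degree $n$. The map $\varphi$ multiplies $u^n$ by $p^n$ and kills the other monomials. Let $N'$ be
all of $\gr^n\FS$ if $n\ge2$, and the span of the $t_i$ if $n=1$. Then
$\varphi(N')\subseteq p^2N'$. Moreover $N\subseteq N'$; for $n=1$ this follows by projecting to
$\FS/I$. Thus $\varphi_1^i(N)=p^{-i}\varphi^i(N)\subseteq p^iN'$.

Every element of $C=B_n/(\iota(J^n)+B_{n+1})$ is the class of some
$w=(w_0,w_1,\ldots)\in\hW(\Fm^n)$. If $s\in J^n$ lifts $w_0$, then $w-\iota(s)$ represents the same
class and lies in $\Fil B$. By Lemma \ref{Le:key}, $\varphi_1$ therefore sends the class of $w$ to
the class of $(w_1,w_2,\ldots)$. Since the $w_i$ tend to zero, finitely many such shifts bring $w$
into $\hW(\Fm^{n+1})\subseteq B_{n+1}$.
\end{proof}

\begin{proposition}\label{Pr:equiv}
Base change along $\iota$ gives equivalences
\[
\Win(\FS)\cong\Win(B)\qquad\text{and}\qquad\Win(\FS)_{\Gamma_K}\cong\Win(B)_{\Gamma_K}.
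\]
\end{proposition}

\begin{proof}
Take two windows over $\FS$, with structure matrices $A$ and $A'$. They and their base changes give
a map of complexes $L(\FS)\to L(B)$ as in \eqref{Eq:L}. Filter $L(S)$ by the matrices with entries
in $S_n$. The kernel and cokernel of
\begin{equation}\label{Eq:grL}
\gr^nL(\FS)\longrightarrow\gr^nL(B)
\end{equation}
are the complexes
\[
\Mat(N)\xrightarrow{\,1-T\,}\Mat(N)\qquad\text{and}\qquad\Mat(C)\xrightarrow{\,1-T\,}\Mat(C),
\]
where $T(Y)=A'\sigma(Y)A^{-1}$. Since $\varphi=p\varphi_1$ on $N$ and $C$, the entries of $T^i(Y)$
are $\OO$-linear combinations of the entries of $\varphi_1^i(Y)$. By Lemma \ref{Le:nil}, the series
$\sum_iT^i(Y)$ converges $p$-adically in the first case and is a finite sum in the second. So
$1-T$ is bijective in both cases, and \eqref{Eq:grL} is a quasi-isomorphism for every $n$.

The cone of $L(\FS)\to L(B)$ is thus a complete and separated filtered complex with acyclic graded
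pieces, so it is acyclic. Taking $H^0$ shows that base change is fully faithful.

For essential surjectivity let $H\in\GL_h(B)$ be the structure matrix of a window over $B$.
We construct $A_n\in\GL_h(\FS)$ and admissible $g_n\in\GL_h(B)$ such that
\begin{equation}\label{Eq:approx}
g_nH\sigma(g_n)^{-1}=(1+Z_n)\,\iota(A_n)\qquad\text{with }Z_n\in\Mat(B_n).
\end{equation}
Let $g_1=1$, and let $A_1\in\GL_h(\OO)$ be the reduction of $H$ modulo $B_1$. Suppose that
\eqref{Eq:approx} holds for some $n\ge1$, and form \eqref{Eq:grL} with $A=A'=A_n$. This map is
surjective on $H^1$. So there are $X\in\Mat(J^n)$ and an admissible $Y\in\Mat(B_n)$ with
$Z_n+\partial Y\equiv\iota(X)\bmod B_{n+1}$. Since $B_n^2\subseteq B_{n+1}$, we have modulo
$B_{n+1}$
\begin{align*}
(1+Y)(1+Z_n)\,\iota(A_n)\,\sigma(1+Y)^{-1}&\equiv(1+Z_n+\partial Y)\,\iota(A_n)\\
&\equiv\iota\bigl((1+X)A_n\bigr).
\end{align*}
Thus we can take $g_{n+1}=(1+Y)g_n$ and $A_{n+1}=(1+X)A_n$. The two sequences converge to an
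admissible $g\in\GL_h(B)$ and to $A_\infty\in\GL_h(\FS)$, and $gH\sigma(g)^{-1}=\iota(A_\infty)$.
This proves the first equivalence.

An action of $\Gamma_K$ on a window $M$ is a family of window isomorphisms $\gamma^*M\to M$
satisfying the cocycle condition. As $\iota$ is equivariant, actions on $M$ therefore correspond to
actions on $B\otimes_\FS M$. Both windows have the same reduction $\bar M$, so strict actions
correspond to strict actions.
\end{proof}

\subsection{\texorpdfstring{Descent from $B$ to the Zink ring}{Descent from B to the Zink ring}}

Let $\gamma\in\Gamma_{F_r}\subseteq\Gamma_K$ be the element with $\chi(\gamma)=1+p^r$. It acts
trivially on $\WW(R_r)$, and by \eqref{Eq:u0} we have in $B$
\begin{equation}\label{Eq:gamma}
\gamma(u)=(1+u)(1+u_0)-1=u+u_0.
\end{equation}
Since $u_0=(0,p^ru)$ is not $\OO$-torsion, \eqref{Eq:B} gives
\[
(\gamma-1)B=\OO u_0,\qquad B^\gamma=\WW(R_r),\qquad B^{\Gamma_K}=\WW(R).
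\]
For the last equality, note that $\Gamma_K$ acts on Witt vectors componentwise, that
$R_r^{\Gamma_K}=R$, and that the topology of $R_r$ induces that of $R$.

\begin{proposition}\label{Pr:descent}
The functor $P\mapsto B\otimes_{\WW(R)}P$, with $\Gamma_K$ acting on the first factor, is an
equivalence $\Win(\WW(R))\cong\Win(B)_{\Gamma_K}$. Its inverse is $M\mapsto M^{\Gamma_K}$.
\end{proposition}

\begin{proof}
If $M=B\otimes_{\WW(R)}P$, a normal basis of $P$ shows that $P=M^{\Gamma_K}$ and
$\Fil P=P\cap\Fil M$. So the functor is fully faithful. We show in two steps that every
$M\in\Win(B)_{\Gamma_K}$ lies in its essential image.

\emph{Step 1: descent to $\WW(R_r)$.}
By Proposition \ref{Pr:equiv} and Lemma \ref{Le:strict}, the module $M$ has a basis $(e_i)$ with
$\gamma(e_i)=e_i+u_0x_i$ for some $x_i\in M$. Since $(\gamma-1)B\subseteq u_0B$, it follows that
$(\gamma-1)M\subseteq u_0M$. Now $uu_0=u_0^2=0$ in $B$, so \eqref{Eq:gamma} gives
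\[
\gamma(ux_i)=(u+u_0)\gamma(x_i)=ux_i+u_0x_i.
\]
Hence the elements $e_i-ux_i$ are fixed by $\gamma$. They form a basis because $u$ lies in the
maximal ideal of $B$. Thus $P'=M^\gamma$ is free over $\WW(R_r)$, and $M=B\otimes_{\WW(R_r)}P'$.

The frames $\WW(R_r)$ and $B$ have the same quotient $R_r$, so $P'$ surjects onto $M/(\Fil B)M$.
We can therefore choose a normal basis of $M$ inside $P'$. Form its structure matrix with the
$\gamma$-invariant generator $\varphi(p-[p])$ of $\varpi B$. This matrix is fixed by $\gamma$, so it
lies in $\GL_h(\WW(R_r))$. Hence $P'$, with $\Fil P'=P'\cap\Fil M$, is a window over $\WW(R_r)$
whose base change is $M$. As $\Gamma_K$ is abelian, it acts on $P'$, and the action is strict.

\emph{Step 2: descent to $\WW(R)$.}
By Theorem \ref{Th:Zink} we have $P'\cong P(G')$ for some $G'\in\pdiv(R_r)$. Let $G_0$ be its
special fibre, and let $f:R^{\mathrm{univ}}\to R_r$ be the map that classifies $G'$ by
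Theorem \ref{Th:Def}. The action of $\tau\in\Gamma_K$ on $P'$ gives an isomorphism
$G'\cong\tau^*G'$, which is the identity on $G_0$ by strictness. So $\tau\circ f=f$ for all $\tau$,
and $f$ takes values in $R$. Therefore $G'$ comes from some $G\in\pdiv(R)$, and
\[
P'\cong\WW(R_r)\otimes_{\WW(R)}P(G).
\]
This isomorphism is equivariant. Indeed, the two strict actions of $\tau$ differ by an automorphism
of $P'$ that is trivial on $\bar P'$. It corresponds to an automorphism of the deformation $G'$, so
it is the identity. Thus $M\cong B\otimes_{\WW(R)}P(G)$ in $\Win(B)_{\Gamma_K}$.
\end{proof}

Theorem \ref{Th:Zink}, Proposition \ref{Pr:descent}, Proposition \ref{Pr:equiv} and
Lemma \ref{Le:strict} together give Theorem \ref{Th:Main}, in the following form.

\begin{corollary}\label{Co:Main}
There is an anti-equivalence $G\mapsto\FM(G)$ from $\pdiv(R)$ to $\BT(\FS)_{\Gamma_K}$,
characterised by a natural isomorphism
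\begin{equation}\label{Eq:char}
B\otimes_{\iota\varphi,\FS}\FM(G)\cong B\otimes_{\WW(R)}P(G)
\end{equation}
in $\Win(B)_{\Gamma_K}$. In particular,
$P(G)\cong(B\otimes_{\iota\varphi,\FS}\FM(G))^{\Gamma_K}$. \qed
\end{corollary}

\section{Complements}\label{Se:Compl}

The proof of Theorem \ref{Th:Main} is complete. We add some properties of the functor, which can be
read off from \eqref{Eq:char}.

\subsection{Compatibilities}

\begin{remark}[Dieudonn\'e crystals]
By \cite[Thm.~B]{LauRel}, the Dieudonn\'e crystal of $G$ is the crystal attached to the display
$P(G)$. The last formula of Corollary \ref{Co:Main} therefore recovers it from $\FM(G)$.
\end{remark}

\begin{remark}[Exactness]
Reducing \eqref{Eq:char} modulo $B_1$ identifies $\varphi^*(\FM(G)/J\FM(G))$ with the Dieudonn\'e
module of $G_k$. Whether a three-term complex is a short exact sequence can be tested over $k$. For
$p$-divisible groups this follows from the fibrewise criterion of flatness, and for finite free
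modules from Nakayama's lemma. Hence $\FM$ and its inverse are exact.
\end{remark}

\begin{remark}[Change of $K$ and $r$]
Let $r\le\tilde r$ and $K\subseteq\tilde K\subseteq F_{\tilde r}$, choose the roots of unity
compatibly, and mark the objects for $(\tilde K,\tilde r)$ with a tilde. The continuous
$\OO[[t_1,\ldots,t_d]]$-algebra map $\FS\to\tilde\FS$ with
$1+u\mapsto(1+u)^{p^{\tilde r-r}}$ lifts $R_r\subseteq R_{\tilde r}$ and sends $I$ into $\tilde I$.
It thus extends to an equivariant frame homomorphism $B\to\tilde B$ compatible with
$\WW(R)\to\WW(\tilde R)$. Then \eqref{Eq:char} gives
$\FM(G_{\tilde R})\cong\tilde\FS\otimes_\FS\FM(G)$.
\end{remark}

\begin{remark}[Duality]
Let $M$ and $Q$ be windows over $S$, with $Q=\Fil Q$ of rank one. Then $\Hom_S(M,Q)$ is a window:
its $\Fil$ consists of the maps that send $\Fil M$ into $(\Fil S)Q$, and
$\Phi(f)\circ\Phi=\Phi\circ f$. This construction commutes with base change, and under
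Lemma \ref{Le:BT} it corresponds to $\Hom_\FS$ of the BT modules. For odd $p$, crystalline duality
gives $P(G^\vee)\cong\Hom_{\WW(R)}(P(G),P(\mu_{p^\infty}))$; see \cite[\S3]{LauRel}. Hence
$\FM(G^\vee)\cong\Hom_\FS(\FM(G),\FM(\mu_{p^\infty}))$.
\end{remark}

\begin{remark}[Descent data]
Let $K\subseteq K'\subseteq F_r$ and $R'=\OO_{K'}[[t_1,\ldots,t_d]]$. For
$M\in\Win(B)_{\Gamma_{K'}}$, Proposition \ref{Pr:descent} shows that extensions of the action to
$\Gamma_K$ correspond to actions of $\Gal(K'/K)$ on the display $M^{\Gamma_{K'}}$. So BT modules
with an action of $\Gamma_K$ for which $\Gamma_{K'}$ is trivial on $\FM/u\FM$ classify the
$G\in\pdiv(R')$ with a semilinear action of $\Gal(K'/K)$. By Tate's theorem \cite[Thm.~4]{Tate},
such an action amounts to a descent of $G_{R'[1/p]}$ to $R[1/p]$. This is the more general
classification of \cite[Prop.~3.4.5]{CL}.
\end{remark}

\subsection{Comparison with the crystalline construction}

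Let $p$ be odd, let $S$ now denote the $p$-adically completed divided power envelope of
$E\FS\subset\FS$, and let $\DD(G)$ be the contravariant Dieudonn\'e crystal of $G$. The module
$\FM'(G)$ of \cite{CL} is defined by an isomorphism
$S\otimes_{\varphi,\FS}\FM'(G)\cong\DD(G_{R_r})_S$ that respects Frobenius, filtration and
$\Gamma_K$.

\begin{proposition}
For odd $p$ there is a natural isomorphism $\FM'(G)\cong\FM(G)$.
\end{proposition}

\begin{proof}
The Zink rings of $R$ and $R_r$ are $p$-adically complete, and their ideals $\Fil$ have divided
powers \cite[Prop.~1.14, Lemma 1.16]{LauRel}. By construction $P(G)=\DD(G)_{\WW(R)}$; see
\cite[\S3]{LauRel}. The ring $B$ is $p$-adically complete by \eqref{Eq:B}. The ideal $\Fil B$ is
generated by $\Fil\WW(R_r)$ and $z=u-[\zeta-1]$. We have $z=(V(y),u)$ with $y\in W(\Fm)$, so for
$n\ge2$
\[
z^n/n!=(p^{n-1}/n!)\,V(y^n)\in\Fil B
\]
by Lemma \ref{Le:Witt}(a). Thus $\Fil B$ has divided powers, and $\iota$ extends to a map $S\to B$
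that commutes with $\varphi$ and $\Gamma_K$. The crystal property gives isomorphisms
\[
B\otimes_{\iota\varphi,\FS}\FM'(G)\cong\DD(G_{R_r})_B\cong B\otimes_{\WW(R)}P(G)
\]
in $\Win(B)_{\Gamma_K}$. So $\FM'(G)$ satisfies \eqref{Eq:char}.
\end{proof}

In particular, for odd $p$ the description of the Tate module in \cite[\S4]{CL} applies to
$\FM(G)$, as does the comparison with Wach and Kisin--Ren modules given there for $d=0$.

\end{document}
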